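\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\gate}{\mathfrak{g}}

\begin{document}

\title{Curtain models of CAT(0) spaces embed in finite products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the curtain model of every CAT(0) group has finite asymptotic dimension. This is the CAT(0) counterpart of the theorem of Bell and Fujiwara on curve graphs. More precisely, if an $n$-dimensional CAT(0) space is proper and cocompact, or is a polyhedral complex with finitely many shapes, then its curtain model embeds quasi-isometrically in a product of $n+1$ trees. We also show that the well-separation spaces of an $n$-dimensional CAT(0) cube complex embed in a product of $n$ trees. As an application, every CAT(0) group has finite stable dimension.
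\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Many groups that are not hyperbolic are studied through a hyperbolic space that records their negatively curved directions. The basic example is the action of a mapping class group on the curve graph. Such spaces are rarely locally finite, and it is a real question whether they are finite dimensional at large scales. For curve graphs, Bell and Fujiwara proved that the asymptotic dimension is finite \cite{BF}. Their theorem is an essential step in the proof that mapping class groups have finite asymptotic dimension \cite{BBF}.

For a CAT(0) space $X$, the role of the curve graph is played by the \emph{curtain model} $X_D$ of Petyt, Spriano and Zalloum \cite{PSZ}. It is a hyperbolic space on which all isometries of $X$ act, and a geodesic of $X$ is contracting exactly when it is quasi-isometrically embedded in $X_D$. Its metric is a weighted sum of the metrics of hyperbolic spaces $X_1,X_2,\dots$. As far as we know, it has been open whether the analogue of the Bell--Fujiwara theorem holds for the curtain model of a CAT(0) group. We prove that it does, in a stronger form.

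We say that $X$ has \emph{dimension at most $n$ at some scale} if, for a single $r>0$, it is covered by $n+1$ families of uniformly bounded sets such that distinct sets in the same family are more than $r$ apart. Since $r$ may be as small as we like, this can be checked from the local structure of $X$.

\begin{theorem}\label{thm:main}
Let $X$ be a complete CAT(0) space that has dimension at most $n$ at some scale. Then the curtain model $X_D$, and each of the spaces $X_L$, embeds quasi-isometrically in a product of $n+1$ simplicial trees.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $X$ be a CAT(0) space.
\begin{enumerate}
\item If $X$ is proper and cocompact, in particular if a group acts geometrically on $X$, then $X_D$ embeds quasi-isometrically in a finite product of trees and has finite asymptotic dimension.
\item Suppose that $X$ has topological dimension $n$, and is either proper and cocompact or a Euclidean or hyperbolic polyhedral complex with finitely many shapes. Then $n+1$ trees suffice, and the asymptotic Assouad--Nagata dimension of $X_D$ is at most $n+1$.
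\end{enumerate}
\end{corollary}

The complexes in (2) need not be locally finite. The bound is within one of optimal, since the curtain model of $\mathbb H^n$ is quasi-isometric to $\mathbb H^n$. We make no assumption on the asymptotic dimension of $X$ itself, whose finiteness for CAT(0) groups is listed as an open problem in \cite{BCGO}.

Cordes and Hume \cite{CH} define the \emph{stable dimension} of a space to be the supremum of the asymptotic dimensions of its stable subsets. It is a quasi-isometry invariant, and it can be infinite for a finitely generated group.

\begin{corollary}\label{cor:stable}
Every CAT(0) group has finite stable dimension. If $X$ is a proper cocompact CAT(0) space of dimension $n$, then every stable subset of $X$ embeds quasi-isometrically in a product of $n+1$ trees.
\end{corollary}

The spaces $X_L$ are modelled on the \emph{well-separation spaces} $Y_k$, which Genevois built from the hyperplanes of a CAT(0) cube complex \cite{Gen}. Our method applies to these too, and here we can save one tree.

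\begin{theorem}\label{thm:cubical}
Let $X$ be a CAT(0) cube complex of finite dimension $n\geq1$. For every $k\geq0$, the space $Y_k$ embeds quasi-isometrically in a product of $n$ simplicial trees.
\end{theorem}

Finally, the hypothesis of Theorem \ref{thm:main} cannot be replaced by a bound on the topological dimension.

\begin{proposition}\label{prop:example}
There is a proper two-dimensional CAT(0) space whose curtain model has infinite asymptotic dimension.
\end{proposition}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Fix a base point $o$, and call $D(o,x)$ the \emph{level} of $x$. The usual way to cover a hyperbolic space is to move each point a definite distance towards $o$ and to group the points according to where they land. In the curtain model this meets two difficulties. A geodesic can spend an arbitrarily long time at one level, so the landing point is badly determined along the geodesic. Also, geodesics that fellow travel in $X_D$ can be arbitrarily far apart in $X$, because $D$ detects bottlenecks of all widths. We proceed as follows.

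\begin{enumerate}
\item We show that if $x$ and $y$ fellow travel in $X_D$ well beyond the level of $p$, then their Gromov products with $p$ \emph{in the CAT(0) metric} differ by at most $1$. This is Proposition \ref{prop:products}.
\item We let $\tau(x)$ be the supremum of the CAT(0) Gromov products of $x$ with the points below a given level, and we land at time $\tau(x)$ on $[o,x]$. By step (1), points that are close in $X_D$ land at almost the same time. This removes the first difficulty.
\item The landing points may still spread across a bottleneck of large width $L$. However, it takes a large multiple of $L^2$ steps to escape from the bottleneck (Lemma \ref{lem:room}). This leaves enough room to replace the landing points by weighted circumcentres that vary arbitrarily slowly in $X$. This is Lemma \ref{lem:smoothing} and Proposition \ref{prop:slow}.
\item Pulling back the given cover of $X$, we obtain a cover of $X_D$ at every level. We assemble these covers into trees in Proposition \ref{prop:trees}.
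\end{enumerate}

\subsection{History of dimension bounds for hyperbolic models}

The covering argument above was used by Roe for hyperbolic groups \cite{Roe}. Bell and Fujiwara \cite{BF} adapted it to curve graphs, replacing local finiteness by the finiteness properties of tight geodesics. Hume showed that curve graphs embed in finite products of trees \cite{Hum}, and Bestvina and Bromberg gave a dimension bound linear in the complexity \cite{BB}. Behrstock, Hagen and Sisto extended the method of Bell and Fujiwara to the hyperbolic spaces of a uniformly proper hierarchically hyperbolic space \cite{BHS}. Our argument uses no such finiteness property.

For cube complexes, Hagen proved that the contact graph is a quasi-tree \cite{Hag}, and this graph is quasi-isometric to $Y_0$ \cite{Gen}. Incerti-Medici and Zalloum showed that geodesics project to unparametrised quasi-geodesics in each $Y_k$ \cite{IZ}, a fact that we use for Theorem \ref{thm:cubical}. Cocompact cube complexes need not have factor systems \cite{She}, so the hierarchical methods are not always available for them. Wright bounded the asymptotic dimension of a CAT(0) cube complex by its dimension \cite{Wri}. This does not by itself give a bound for $Y_k$ or $X_D$, since Lipschitz surjections can raise asymptotic dimension.

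\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects definitions and checks the hypothesis of Theorem \ref{thm:main} in the main examples. Section \ref{sec:products} compares the Gromov products of $X$ and $X_D$. Section \ref{sec:slow} constructs the slowly varying maps, and Section \ref{sec:trees} deduces Theorem \ref{thm:main} and its corollaries. Theorem \ref{thm:cubical} is proved in Section \ref{sec:cubical} and Proposition \ref{prop:example} in Section \ref{sec:remark}.

\section{Preliminaries}\label{sec:prelim}

\subsection{CAT(0) geometry}

Throughout, $(X,d)$ is a complete CAT(0) space. We use the following standard facts, for which see \cite{BH}. The metric is convex, so balls are convex and a set has the same diameter as its closed convex hull. The nearest-point projection $\pi$ to a closed convex set $C$ is $1$-Lipschitz and is constant on $[x,\pi(x)]$. This segment makes an angle of at least $\pi/2$ with every segment in $C$ issuing from $\pi(x)$. Any four points satisfy
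\begin{equation}\label{eq:quad}
d(p,q')^2+d(p',q)^2\leq d(p,q)^2+d(p',q')^2+d(p,p')^2+d(q,q')^2 .
\end{equation}

\subsection{Curtains and the curtain model}

The definitions in this subsection are from \cite{PSZ}.

\begin{definition}[Curtains and chains]
A \emph{curtain dual to} a geodesic $\alpha$ is a set $h=\pi_\alpha^{-1}(P)$, where $P$ is a closed subinterval of length one in the interior of $\alpha$. The preimages $h^-$ and $h^+$ of the two components of $\alpha\setminus P$ are its \emph{halfspaces}. A curtain \emph{separates} two sets if they lie in different halfspaces. A \emph{chain} is a sequence of pairwise disjoint curtains, each separating its predecessor from its successor. For an integer $L\geq1$, two disjoint curtains are \emph{$L$-separated} if every chain whose members meet both of them has at most $L$ members. An \emph{$L$-chain} is a chain of pairwise $L$-separated curtains.
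\end{definition}

Curtains are closed and halfspaces are open. The sets $h$, $h\cup h^-$ and $h\cup h^+$ are connected. Hence a chain $h_1,\dots,h_m$ whose members all separate $A$ from $B$ can be ordered and oriented so that $A\subset h_1^-$, $B\subset h_m^+$, and
\[
h_i\cup h_i^-\subset h_j^-\quad\text{and}\quad h_j\cup h_j^+\subset h_i^+\qquad\text{for } i<j .
\]
We always use this convention. A path from $h^-$ to $h^+$ has length at least $1$ inside $h$, so two sets separated by a chain of length $m$ are at distance at least $m$.

\begin{definition}[The curtain model]
For $x\neq y$, let $d_L(x,y)$ be one more than the maximal length of an $L$-chain separating $x$ from $y$, and let $d_L(x,x)=0$. This is a metric, and $X_L=(X,d_L)$. Fix weights $\lambda_L>0$ with
\[
\sum_{L\geq1}\lambda_L=1\qquad\text{and}\qquad \Lambda:=\sum_{L\geq 1}L^2\lambda_L<\infty .
\]
The \emph{curtain model} is $X_D=(X,D)$, where $D=\sum_L\lambda_Ld_L$.
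\end{definition}

To treat both parts of Theorem \ref{thm:main} at once, we also allow all the weight to be placed on a single $L$, in which case $D=d_L$. In either case $D\leq d+1$. Write $(x|y)_w=\frac12(D(w,x)+D(w,y)-D(x,y))$.

\begin{theorem}[\cite{PSZ}]\label{thm:PSZ}
The spaces $X_D$ and $X_L$ are hyperbolic, and the geodesics of $X$ are uniform unparametrised rough geodesics in them. Thus there is a constant $E\geq2$ such that
\begin{align}
D(x,y)+D(y,z)&\leq D(x,z)+E &&\text{whenever } y\in[x,z],\label{eq:rough}\\
(x|z)_w&\geq\min\{(x|y)_w,(y|z)_w\}-E &&\text{for all } w,x,y,z.\label{eq:hyp}
\end{align}
Moreover, if $X$ is hyperbolic, then the identity map from $X$ to its curtain model is a quasi-isometry.
\end{theorem}

\begin{notation}
Fix a base point $o$. For the metric $d$ we write
\[
|x|=d(o,x),\qquad \langle x,y\rangle=\tfrac12\big(|x|+|y|-d(x,y)\big).
\]
For the metric $D$ we write $\|x\|=D(o,x)$ and $(x|y)=(x|y)_o$. For $t\geq0$, let $x_t$ be the point of $[o,x]$ with $|x_t|=\min\{t,|x|\}$. The map $x\mapsto x_t$ is the projection to a closed ball, so it is $1$-Lipschitz. Since $D(x_t,x_{t+1})\leq2\leq E$, for each $v\in[0,\|x\|]$ we can choose a point $x^v\in[o,x]$ with
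\[
v-E\leq\|x^v\|\leq v .
\]
\end{notation}

We will often use that $\|x\|-D(x,y)\leq(x|y)\leq\|x\|$, and the same inequalities for $d$. By \eqref{eq:rough},
\begin{equation}\label{eq:mono}
\|x_s\|\leq\|x_t\|+E\ \text{ for } s\leq t,\qquad\text{and}\qquad (x_t|x)\geq\|x_t\|-E .
\end{equation}

\begin{lemma}\label{lem:thin}
Let $p,x,y\in X$.
\begin{enumerate}
\item If $v=(x|y)$, then $D(x^v,y^v)\leq8E$.
\item There is a point $p'\in[p,x]$ with $\|p'\|\leq(p|x)+6E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), both $(x^v|x)$ and $(y|y^v)$ are at least $v-2E$. Hence $(x^v|y^v)\geq v-4E$, and $D(x^v,y^v)\leq 2v-2(v-4E)$.

For (2), put $w=(o|x)_p$ and choose $p'\in[p,x]$ with $w-E\leq D(p,p')\leq w$. Then $(x|p')_p\geq w-2E$, so $(o|p')_p\geq w-3E$. Therefore
\[
\|p'\|=\|p\|+D(p,p')-2(o|p')_p\leq\|p\|-w+6E=(p|x)+6E.\qedhere
\]
\end{proof}

\subsection{Dimension at one scale}

\begin{definition}[Colourings]
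An \emph{$r$-path} in a metric space is a finite sequence whose consecutive points are at distance at most $r$. A colouring of the space has \emph{type $(r,\Delta)$} if every monochromatic $r$-path has diameter at most $\Delta$.
\end{definition}

Thus $X$ has dimension at most $n$ at some scale exactly when it has an $(n+1)$-colouring of type $(r,\Delta)$ for some $r>0$ and $\Delta<\infty$. The next lemma is standard.

\begin{lemma}\label{lem:examples}
\leavevmode
\begin{enumerate}
\item If $X$ is proper and cocompact, then $X$ has finite dimension at some scale. If moreover $X$ has topological dimension $n$, then it has dimension at most $n$ at some scale.
\item If $X$ is an $n$-dimensional Euclidean or hyperbolic polyhedral complex with finitely many shapes, then it has an $(n+1)$-colouring of some type $(r,\Delta)$, with $r>0$, that uses only $n$ colours on the $(n-1)$-skeleton.
\end{enumerate}
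\end{lemma}

\begin{proof}
(1) Choose a maximal $1$-separated set, and partition $X$ into pieces lying in the unit balls about its points. The number of these points in a ball of radius $3$ is uniformly bounded. So the pieces can be divided into finitely many classes in such a way that distinct pieces in one class are more than $1$ apart. This proves the first assertion.

Now let $X$ have dimension $n$. Call a subset \emph{fine} if for every $\Delta>0$ it has an $(n+1)$-colouring of type $(r,\Delta)$ for some $r>0$. Compact subsets are fine, by Ostrand's characterisation of covering dimension \cite{Eng}. All the pieces embed isometrically in one compact subset of $X$, so the union of each class is fine. It remains to see that the union of two fine sets $P$ and $P'$ is fine. Given $\Delta$, colour $P$ with type $(3r,\Delta)$, where $r\leq\Delta$. Using the same colours, colour $P'\setminus P$ with type $(r',r)$, where $r'\leq r$. Consider a monochromatic $r'$-path that meets $P$. Its points in $P$ form a $3r$-path, and its other points are within $2r$ of these. So the combined colouring has type $(r',5\Delta)$.

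(2) For each cell $\sigma$, let $\beta_\sigma$ be the barycentric coordinate of the corresponding vertex of the barycentric subdivision. These functions are uniformly Lipschitz and have uniformly bounded supports, because there are finitely many shapes. The sets $U_\sigma=\{\beta_\sigma\geq\frac1{n+1}\}$ cover $X$. If $\sigma\neq\sigma'$ have the same dimension, then $\beta_\sigma$ vanishes on $U_{\sigma'}$, so $U_\sigma$ and $U_{\sigma'}$ are a definite distance apart. Colour $x$ by the dimension of some $\sigma$ with $x\in U_\sigma$. The colour $n$ does not occur on the $(n-1)$-skeleton.
\end{proof}

\section{Comparing the two Gromov products}\label{sec:products}

Put $R=15E+15\Lambda$. The main result of this section says that the CAT(0) metric behaves like a tree metric on pairs of points that are far apart in the curtain model. The statement is reminiscent of the strong bolicity condition of Lafforgue \cite{Laf}, but here the two points of a pair may be at any distance from each other.

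\begin{proposition}\label{prop:products}
If $(x|y)\geq(x|p)+R$, then $|\langle p,x\rangle-\langle p,y\rangle|\leq1$.
\end{proposition}

We first prove three lemmas about chains. The first two are variants of the bottleneck and backtracking lemmas of \cite{PSZ}.

\begin{lemma}[Bottlenecks]\label{lem:bottleneck}
Let $h$ and $h'$ be $L$-separated curtains. If two geodesic segments $\sigma$ and $\sigma'$ each meet both $h$ and $h'$, then $d(\sigma,\sigma')\leq L+1$.
\end{lemma}

\begin{proof}
Let $q\in\sigma$ and $q'\in\sigma'$ realise the distance, and suppose that it exceeds $L+1$. The segment $[q,q']$ makes angles of at least $\pi/2$ with $\sigma$ and $\sigma'$. So the projection to $[q,q']$ sends $\sigma$ to $q$ and $\sigma'$ to $q'$. There is a chain of $L+1$ curtains dual to $[q,q']$, and each of them separates $\sigma$ from $\sigma'$. Since $h$ and $h'$ are connected, they meet all of these curtains, which is a contradiction.
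\end{proof}

\begin{lemma}[Bounded backtracking]\label{lem:backtrack}
Let $h_1,\dots,h_m$ be an $L$-chain separating $a$ from $b$, and suppose that $b\in[a,c]$. Then $c\in h_i^+$ for all $i\leq m-L-2$.
\end{lemma}

\begin{proof}
Suppose that $c\notin h_i^+$ for such an $i$. Let $\sigma$ and $\sigma'$ be the initial segments of $[a,b]$ and $[c,b]$ that end at their first points in $h_{i+1}$. Both meet $h_i$ and $h_{i+1}$. Both lie in $h_{i+2}^-$, so they are at distance at least $m-i-1\geq L+1$ from $b$. They lie on opposite sides of $b$ in $[a,c]$, so $d(\sigma,\sigma')\geq2L+2$. This contradicts Lemma \ref{lem:bottleneck}.
\end{proof}

\begin{lemma}\label{lem:cross}
If an $L$-chain of length $m>4$ separates $\{a,a'\}$ from $\{b,b'\}$, then
\[
\big|d(a,b')+d(a',b)-d(a,b)-d(a',b')\big|\leq\frac{8L^2}{m-4}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:bottleneck} to the initial segments of $[a,b]$ and $[a',b']$ that end at their first points in $h_2$. This gives points $p,p'\in h_3^-$ on these segments with $d(p,p')\leq L+1$. In the same way, the terminal segments that begin at the last points in $h_{m-1}$ contain points $q,q'\in h_{m-2}^+$ with $d(q,q')\leq L+1$. The point $p$ precedes $q$, and $p'$ precedes $q'$. The numbers $\rho=d(p,q)$ and $\rho'=d(p',q')$ are at least $m-4$ and differ by at most $2(L+1)$. By \eqref{eq:quad},
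\[
\big(d(p,q')+d(p',q)\big)^2\leq2\rho^2+2\rho'^2+4(L+1)^2\leq(\rho+\rho')^2+8(L+1)^2 .
\]
Estimating $d(a,b')$ by the path through $p,q'$ and $d(a',b)$ by the path through $p',q$, we obtain
\[
d(a,b')+d(a',b)-d(a,b)-d(a',b')\leq d(p,q')+d(p',q)-\rho-\rho'\leq\frac{4(L+1)^2}{\rho+\rho'}\leq\frac{8L^2}{m-4}.
\]
Exchanging $b$ and $b'$ gives the other inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:products}]
Let $v=(x|y)$, and let $p'\in[p,x]$ be given by Lemma \ref{lem:thin}. That lemma yields
\[
D(o,x^v)-D(o,p')-D(x^v,y^v)\geq R-15E=\sum_L15L^2\lambda_L .
\]
Hence there is an $L$ with
\[
d_L(o,x^v)-d_L(o,p')-d_L(x^v,y^v)\geq15L^2 .
\]
Take a longest $L$-chain $h_1,h_2,\dots$ separating $o$ from $x^v$. If $p'\notin h_i^-$, then $h_1,\dots,h_{i-1}$ separate $o$ from $p'$, so $i\leq d_L(o,p')$. The same reasoning applies to $y^v$ at the other end. After deleting the first $d_L(o,p')$ and the last $d_L(x^v,y^v)$ curtains, we therefore have at least $15L^2-1$ curtains separating $\{o,p'\}$ from $\{x^v,y^v\}$.

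Delete $L+2$ more curtains from each end. By Lemma \ref{lem:backtrack}, applied to $[o,x]$, to $[o,y]$ and then to $[x,p]$, the remaining chain separates $\{o,p\}$ from $\{x,y\}$. Its length is at least $15L^2-2L-5\geq4L^2+4$. Lemma \ref{lem:cross} now gives
\[
2\,|\langle p,x\rangle-\langle p,y\rangle|=\big||x|+d(p,y)-|y|-d(p,x)\big|\leq2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:products}
If $0\leq t\leq\langle x,y\rangle$, then $(x|y)\geq\|x_t\|-2R$.
\end{corollary}

\begin{proof}
If $t\leq2$, then $\|x_t\|\leq3$ and there is nothing to prove. Otherwise put $z=x_{t-2}$. We have $\langle y,z\rangle\leq t-2\leq\langle y,x\rangle-2$, so Proposition \ref{prop:products} forces $(x|z)<(x|y)+R$. By \eqref{eq:mono}, $\|x_t\|\leq\|z\|+3\leq(x|y)+R+E+3$.
\end{proof}

The last lemma of this section shows that a CAT(0) Gromov product detects whether a geodesic passes through a given bottleneck, with a margin proportional to the length of the bottleneck.

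\begin{lemma}\label{lem:room}
Let $0\leq s<s'\leq|x|$, and suppose that $m=d_L(x_s,x_{s'})$ is at least $22L$. If $\langle y,x_{s'}\rangle\geq s'-m/2$, then $\langle x,y\rangle\geq s$ and $d(x_t,y_t)\leq2L+2$ for all $t\leq s$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_{m-1}$ be an $L$-chain separating $x_s$ from $x_{s'}$. Then $s'-s\geq m-1\geq m/2$. By the triangle inequality, $\langle y,x\rangle\geq\langle y,x_{s'}\rangle\geq s$.

Put $j=L+3$. Lemma \ref{lem:backtrack}, applied to $[x_{s'},o]$, shows that $o\in h_j^-$. Suppose that $y\in h_{j+2}^-$. Then $[y,x_{s'}]$ meets $h_{j+2}$ and $h_{j+3}$. So does the initial segment of $[x_s,x_{s'}]$ that ends at its first point in $h_{j+3}$. By Lemma \ref{lem:bottleneck}, this initial segment contains a point $x_a$ within $L+1$ of $[y,x_{s'}]$. The curtains $h_{j+4},\dots,h_{m-1}$ separate $x_a$ from $x_{s'}$, so $s'-a\geq m-L-7$. Also,
\[
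d(y,x_{s'})\geq d(y,x_a)+d(x_a,x_{s'})-2L-2\geq|y|+s'-2a-2L-2 .
\]
Hence $\langle y,x_{s'}\rangle\leq a+L+1\leq s'-m+2L+8<s'-m/2$, contrary to the hypothesis.

It follows that $y\in h_{j+1}^+$, so both $[o,y]$ and $[x_s,x_{s'}]$ meet $h_j$ and $h_{j+1}$. By Lemma \ref{lem:bottleneck} there are $b\in[s,s']$ and $b'\in[0,|y|]$ with $d(x_b,y_{b'})\leq L+1$. Then $|b-b'|\leq L+1$, so $d(x_b,y_b)\leq2L+2$. The conclusion follows because $z\mapsto z_t$ is $1$-Lipschitz.
\end{proof}

\section{Slowly varying projections}\label{sec:slow}

For a set $A$ of points with $\|x\|\geq u$, let $\Gamma_u(A)$ be the graph with vertex set $A$ in which distinct points $x$ and $y$ are adjacent when $(x|y)\geq u$. The goal of this section is the following statement. It needs no assumption on the dimension of $X$.

\begin{proposition}\label{prop:slow}
For every $r>0$ there is a constant $W$ with the following property. For every $u\geq W$ and every finite set $A\subset\{x:\|x\|\geq u\}$, there is a map $F\colon A\to X$ such that
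\begin{enumerate}
\item $d(F(x),F(y))\leq r$ whenever $x$ and $y$ are adjacent in $\Gamma_u(A)$;
\item $(x|F(x))\geq u-W$ for all $x\in A$.
\end{enumerate}
\end{proposition}

We begin with a general lemma on maps from graphs to CAT(0) spaces. We write $\dist$ for the path metric of a graph, which is infinite between different components, and $B(x,N)$ for its closed balls. When the scale $\ell(x)$ below is constant, the argument is a version of Lindenstrauss's construction of uniformly continuous retractions from Chebyshev centres \cite[Chapter 1]{BL}. We need to let $\ell(x)$ vary with no control at all.

\begin{lemma}[Smoothing]\label{lem:smoothing}
Let $g$ be a map from the vertex set of a finite graph to $X$, and let $Q\geq1$ be an integer. Suppose that each vertex $z$ has a number $\ell(z)\in\{1,2,4,8,\dots\}$ such that
\[
\diam g(B_z)\leq\ell(z),\qquad\text{where } B_z=B\big(z,3Q\ell(z)^2\big).
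\]
Then there is a map $F$ from the vertex set to $X$ such that
\begin{enumerate}
\item $d(F(x),F(x'))\leq3/\sqrt Q$ whenever $x$ and $x'$ are adjacent;
\item $F(x)$ lies in the closed convex hull of $\{g(y): x,y\in B_z\text{ for some } z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work at one scale. Let $\ell$ be a power of two, and put $N=Q\ell^2$ and $V_\ell=\{z:\ell(z)=\ell\}$. For a vertex $x$ with $\dist(x,V_\ell)\leq2N$, define a function on $X$ by
\[
\Phi_x(p)=\max_{y\in B(x,N)}\Big(d(p,g(y))^2-\frac{\dist(x,y)}{Q}\Big).
\]
It is continuous and non-negative. By the CAT(0) inequality, along a geodesic $(p_\theta)_{\theta\in[0,1]}$ it satisfies
\[
\Phi_x(p_\theta)\leq(1-\theta)\Phi_x(p_0)+\theta\Phi_x(p_1)-\theta(1-\theta)d(p_0,p_1)^2 .
\]
Since $X$ is complete, $\Phi_x$ has a unique minimiser $G_\ell(x)$, and
\begin{equation}\label{eq:variance}
\Phi_x(p)\geq\Phi_x(G_\ell(x))+d(p,G_\ell(x))^2\qquad\text{for all } p .
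\end{equation}
Let $z\in V_\ell$ satisfy $\dist(x,z)\leq2N$, and let $C_z$ be the closed convex hull of $g(B_z)$. Since $B(x,N)\subset B_z$, projecting to $C_z$ does not increase $\Phi_x$. Hence $G_\ell(x)\in C_z$, and in particular $d(G_\ell(x),g(x))\leq\ell$.

Suppose that $x$ and $x'$ are adjacent and both within $2N$ of $z$, and let $p\in C_z$. A term of $\Phi_x(p)$ with $\dist(x,y)=N$ is at most $\ell^2-N/Q=0$. Every other term exceeds the corresponding term of $\Phi_{x'}(p)$ by at most $1/Q$. By symmetry, $|\Phi_x-\Phi_{x'}|\leq1/Q$ on $C_z$. Adding \eqref{eq:variance} for $x$, with $p=G_\ell(x')$, to the same inequality with $x$ and $x'$ exchanged, we get
\begin{equation}\label{eq:onescale}
d(G_\ell(x),G_\ell(x'))\leq1/\sqrt Q .
\end{equation}

We now combine the scales in increasing order. Put
\[
\chi_\ell(x)=\max\Big\{0,\ \min\Big\{1,\ 2-\frac{\dist(x,V_\ell)}{Q\ell^2}\Big\}\Big\}.
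\]
Let $F_{1/2}=g$. If $\chi_\ell(x)=0$, let $F_\ell(x)=F_{\ell/2}(x)$. Otherwise let $F_\ell(x)$ be the point a fraction $\chi_\ell(x)$ of the way from $F_{\ell/2}(x)$ to $G_\ell(x)$. By induction, $d(F_\ell(x),g(x))\leq\ell$. The graph is finite, so $F_\ell$ is eventually independent of $\ell$. We call the resulting map $F$. It satisfies (2) by construction.

Let $x$ and $x'$ be adjacent, and put $e_\ell=d(F_\ell(x),F_\ell(x'))$. If $\chi_\ell$ vanishes at both vertices, then $e_\ell=e_{\ell/2}$. Otherwise both vertices are within $2Q\ell^2$ of a common point of $V_\ell$, so \eqref{eq:onescale} holds. The segment from $F_{\ell/2}(x')$ to $G_\ell(x')$ has length at most $2\ell$, and $|\chi_\ell(x)-\chi_\ell(x')|\leq1/(Q\ell^2)$. By convexity of the metric, in either case
\[
e_\ell\leq\max\Big\{e_{\ell/2},\frac1{\sqrt Q}\Big\}+\frac2{Q\ell}.
\]
For $\ell=\ell(x)$ we have $\chi_\ell(x)=\chi_\ell(x')=1$, so $e_\ell\leq1/\sqrt Q$. Summing the errors over the larger powers of two gives $d(F(x),F(x'))\leq1/\sqrt Q+2/Q$, which proves (1).
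\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Choose an integer $Q\geq1$ with $3/\sqrt Q\leq r$, and set
\[
K=2400\,Q\Lambda+E,\qquad W=K+11R,\qquad v=u-K-8R .
\]
Note that $v\geq0$. Balls of vertices are taken in $\Gamma_u(A)$.

\smallskip
\emph{Step 1: the scale at a vertex.} Let $x\in A$, and let $s=|x^{v+7R}|$ and $s'=|x^{u-R}|$. Since $u-R=v+7R+K$, we have
\[
\|x_{s'}\|-\|x_s\|\geq K-E=2400\,Q\Lambda .
\]
After enlarging $Q$ at the outset, we may assume that this exceeds $E$, so $s<s'$ by \eqref{eq:mono}. It also follows that there is an $L$ with $m:=d_L(x_s,x_{s'})\geq2400\,QL^2$. Let $\ell(x)$ be the power of two in $[10L,20L)$, and let $B_x=B(x,3Q\ell(x)^2)$. The radius of $B_x$ is at most $1200\,QL^2\leq m/2$.

If $y$ and $y'$ are adjacent, then $(y|y')\geq u\geq\|x_{s'}\|+R\geq(y|x_{s'})+R$. By Proposition \ref{prop:products}, the function $y\mapsto\langle y,x_{s'}\rangle$ changes by at most $1$ along each edge. Its value at $x$ is $s'$, so Lemma \ref{lem:room} applies to every $y\in B_x$. It gives
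\begin{equation}\label{eq:width}
d(x_t,y_t)\leq2L+2\qquad\text{for all } y\in B_x \text{ and } t\leq s .
\end{equation}
It also gives $\langle x,y\rangle\geq s$, so that $(x|y)\geq\|x_s\|-2R\geq v+5R-E$ by Corollary \ref{cor:products}. This holds for every centre $x$. By \eqref{eq:hyp} we conclude that
\begin{equation}\label{eq:common}
(y|y')\geq v+4R\qquad\text{whenever } y,y'\in B_z\text{ for some } z\in A .
\end{equation}

\smallskip
\emph{Step 2: the landing map.} For $x\in A$ define
\[
\tau(x)=\sup\{\langle p,x\rangle : p\in X,\ \|p\|\leq v\}\in[0,|x|],\qquad g(x)=x_{\tau(x)} .
\]
Taking $p=x^v$ shows that $\tau(x)\geq|x^v|$, so $\|g(x)\|\geq v-2E$ by \eqref{eq:mono}. If $0\leq t<\tau(x)$, then Corollary \ref{cor:products} gives $\|x_t\|\leq(x|p)+2R\leq v+2R$ for a suitable $p$. Therefore
\begin{equation}\label{eq:level}
v-2E\leq\|g(x)\|\leq v+3R .
\end{equation}
In the notation of Step 1, we have $\|x_s\|\geq v+7R-E>\|g(x)\|+E$, and so $\tau(x)<s$.

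Suppose that $x,y\in B_z$ for some $z$. By \eqref{eq:common}, Proposition \ref{prop:products} applies to $x$, $y$ and any $p$ with $\|p\|\leq v+3R$. Taking the supremum over $\|p\|\leq v$ gives
\begin{equation}\label{eq:tau}
|\tau(x)-\tau(y)|\leq1 .
\end{equation}
Taking $p=g(y)$ gives $\langle g(y),x\rangle\geq\tau(y)-1$, and hence
\begin{equation}\label{eq:ball}
d(g(y),x)=\tau(y)+|x|-2\langle g(y),x\rangle\leq|x|-\tau(x)+3 .
\end{equation}

\smallskip
\emph{Step 3: smoothing.} For $y\in B_x$, the estimates \eqref{eq:width} and \eqref{eq:tau} give $d(g(x),g(y))\leq2L+3\leq5L$. Thus $\diam g(B_x)\leq\ell(x)$, and Lemma \ref{lem:smoothing} provides a map $F$ satisfying (1).

Closed balls are convex, so \eqref{eq:ball} and Lemma \ref{lem:smoothing}(2) imply that $d(F(x),x)\leq|x|-\tau(x)+3$. Hence
\[
\langle x,F(x)\rangle\geq|x|-d(F(x),x)\geq\tau(x)-3 .
\]
Let $t=\max\{\tau(x)-3,0\}$. By \eqref{eq:level}, $\|x_t\|\geq v-2E-4\geq v-R$. Corollary \ref{cor:products} now gives $(x|F(x))\geq v-3R=u-W$, which is (2).
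\end{proof}

\section{Embedding the curtain model into a product of trees}\label{sec:trees}

We now turn colourings at every level into trees. The method is that of Lang and Schlichenmaier \cite{LS} and Buyalo \cite{Buy}. We include a proof because our spaces need not be geodesic or visual.

\begin{proposition}\label{prop:trees}
Let $(Y,D)$ be a metric space with base point $o$ that satisfies \eqref{eq:hyp}. Suppose that there are $q\in\mathbb N$ and $W\geq0$ such that, for every $u\geq W$, each finite set $A\subset\{x:\|x\|\geq u\}$ has a $q$-colouring with the following property:
\begin{equation}\label{eq:colour}
(x|y)\geq u-W\quad\text{whenever $x$ and $y$ are joined by a monochromatic path in }\Gamma_u(A).
\end{equation}
Then $Y$ embeds quasi-isometrically in a product of $q$ simplicial trees.
\end{proposition}

\begin{proof}
A violation of \eqref{eq:colour} involves only finitely many points. By compactness of the space of colourings, the whole set $\{x:\|x\|\geq u\}$ therefore has a $q$-colouring satisfying \eqref{eq:colour}. Put $M=W+5E$, and fix such a colouring for each $u_j=jM$, $j\geq1$.

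Fix a colour $c$, and let $C_j$ be the set of points that have colour $c$ in the $j$th colouring. Join $x\in C_j$ to $y\in Y$ by a \emph{$j$-edge} if either $y\in C_j$ and $(x|y)\geq u_j$, or $(x|y)\geq u_j+2E$. Let $H_j$ be the graph on $Y$ formed by all $i$-edges with $i\geq j$.

\smallskip
\emph{Claim. If $x\neq y$ are joined by a path in $H_j$, then $(x|y)\geq u_j-W-2E$.}

\smallskip
A path uses $i$-edges only for $i\leq J$, for some $J$. We fix $J$ and argue by downward induction on $j$, the case $j>J$ being vacuous. By induction, the ends of a subpath lying in $H_{j+1}$ either coincide or have Gromov product at least $u_{j+1}-W-2E=u_j+3E$. If the path misses $C_j$, then it lies in $H_{j+1}$ and we are done.

Otherwise, cut the path at its successive vertices $z_1,\dots,z_m$ in $C_j$. A piece is either a single $j$-edge, or a path in $H_{j+1}$ together with at most two $j$-edges at its ends, each of which has an endpoint outside $C_j$. Two applications of \eqref{eq:hyp} show that the ends of each piece have Gromov product at least $u_j$. This remains true if the ends coincide, as $(z_i|z_i)=\|z_i\|\geq u_j$. Thus $(z_1|z_m)\geq u_j-W$ by \eqref{eq:colour}, and two more applications of \eqref{eq:hyp} prove the claim.

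\smallskip
Let $H_j'$ consist of $H_{j+1}$ and the $j$-edges with both endpoints in $C_j$, so that $H_{j+1}\subset H_j'\subset H_j$. A \emph{$j$-cell} is a component of $H_j'$ that meets $C_j$. Cells with different indices are regarded as distinct. If $i>j$, then an $i$-cell that meets a $j$-cell is contained in it. Every point $x$ of an $i$-cell is joined in $H_{i+1}$ to some $z\in C_i$, and by the claim
\begin{equation}\label{eq:anchor}
x=z\qquad\text{or}\qquad(x|z)\geq u_i+3E .
\end{equation}
In particular $\|x\|\geq u_i$, so each point lies in finitely many cells.

Let $T_c$ be the tree whose vertices are the cells together with a root. The parent of an $i$-cell is the cell of largest index $j<i$ that contains it, or the root if there is no such cell. The cells containing a point $x$ form a path from the root, and we let $f_c(x)$ be the end of this path. If $n_c(x,y)$ is the number of cells that contain $x$ but not $y$, then
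\[
d_{T_c}(f_c(x),f_c(y))=n_c(x,y)+n_c(y,x).
\]

Put $a=\|x\|-(x|y)$. Suppose that $x$ lies in an $i$-cell and $(x|y)\geq u_i+3E$. With $z$ as in \eqref{eq:anchor} we have $(z|y)\geq u_i+2E$, so $x$ and $y$ are joined in $H_i$. Hence every $j$-cell with $j<i$ that contains $x$ also contains $y$. Thus at most one cell counted by $n_c(x,y)$ has an index $j$ with $u_j\leq(x|y)-3E$. All the others have distinct indices with $(x|y)-3E<u_j\leq\|x\|$, so
\[
n_c(x,y)\leq a/M+3 .
\]
Conversely, suppose that $(x|y)+W+2E<u_j\leq\|x\|$. Then $x$ lies in a $j$-cell of some colour, and by the claim this cell does not contain $y$. Hence
\[
\sum_cn_c(x,y)\geq a/M-2 .
\]
Add the same estimates with $x$ and $y$ exchanged. Since $\|x\|+\|y\|-2(x|y)=D(x,y)$, we obtain
\[
\frac{D(x,y)}M-4\leq\sum_cd_{T_c}(f_c(x),f_c(y))\leq q\Big(\frac{D(x,y)}M+6\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
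Fix an $(n+1)$-colouring of $X$ of type $(r,\Delta)$, and let $W$ be given by Proposition \ref{prop:slow}. Given $u\geq W$ and a finite set $A\subset\{x:\|x\|\geq u\}$, let $F$ be the map provided by that proposition. Give $x\in A$ the colour of $F(x)$.

A monochromatic path from $x$ to $y$ in $\Gamma_u(A)$ is sent by $F$ to a monochromatic $r$-path. Hence $D(F(x),F(y))\leq\Delta+1$. Since $\|F(x)\|\geq(x|F(x))\geq u-W$, we get $(F(x)|F(y))\geq u-W-\Delta-1$. By \eqref{eq:hyp},
\[
(x|y)\geq u-(W+\Delta+1+2E).
\]
So Proposition \ref{prop:trees} applies with $q=n+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The spaces in question are complete \cite{BH}, so Lemma \ref{lem:examples} and Theorem \ref{thm:main} give the embeddings. A product of $q$ trees has Assouad--Nagata dimension at most $q$ \cite{LS}, and the dimension bounds follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
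Let $X$ be proper and cocompact, and let $S\subset X$ be stable. The geodesics between points of $S$ are uniformly Morse, and hence uniformly contracting \cite{CS}. By the characterisation of contracting geodesics in \cite{PSZ}, they are uniform parametrised quasi-geodesics in $X_L$, for some $L$ depending on the contraction constant. So $S$ embeds quasi-isometrically in $X_L$. By Lemma \ref{lem:examples} and Theorem \ref{thm:main}, $X_L$ embeds in a finite product of trees. The number of factors does not depend on $L$, and can be taken to be $n+1$ when $X$ has dimension $n$.
\end{proof}

\section{Well-separation spaces of cube complexes}\label{sec:cubical}

In this section $X$ is a CAT(0) cube complex of dimension $n$. Its combinatorial metric $d^{(1)}$ satisfies $d\leq d^{(1)}\leq\sqrt n\,d$.

\begin{definition}[Well-separation spaces \cite{Gen}]
A \emph{facing triple} consists of three disjoint hyperplanes, none of which separates the other two. Two disjoint hyperplanes are \emph{$k$-well-separated} if every family of hyperplanes that cross both of them and contains no facing triple has at most $k$ members. For vertices $x$ and $y$, let $\delta_k(x,y)$ be the largest number of pairwise $k$-well-separated hyperplanes separating them. Put $Y_k=(X^{(0)},\delta_k)$.
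\end{definition}

From now on $D=\delta_k$, and the notation $\|x\|$ and $(x|y)$ refers to this metric and to a base vertex $o$. The space $Y_k$ is hyperbolic \cite{Gen}. If $y$ lies on a combinatorial geodesic from $x$ to $z$, then $D(x,y)+D(y,z)\leq D(x,z)+k+3$ by \cite[Section 6]{IZ}. Fix $E\geq k+3$ for which \eqref{eq:hyp} holds.

For an integer $v\geq0$, let $Z_v$ be the full subcomplex on the vertices $z$ with $\|z\|\leq v$. Suppose that $h_1,\dots,h_{v+1}$ are pairwise $k$-well-separated hyperplanes that separate $o$ from a vertex $x$, listed in order. Every vertex $z$ beyond $h_{v+1}$ has $\|z\|>v$, so $h_{v+1}$ separates $x$ from $Z_v$. It follows that $Z_v$ is convex. Let $\gate_v\colon X\to Z_v$ be the gate map. This is the cubical retraction that collapses the hyperplanes not crossing $Z_v$, and it is $1$-Lipschitz for $d$.

\begin{lemma}\label{lem:gates}
Let $x$ and $y$ be vertices.
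\begin{enumerate}
\item If $\|x\|\geq v$, then $\|\gate_v(x)\|=v$ and $(x|\gate_v(x))\geq v-E$.
\item If $(x|y)\geq v+E+2$, then $d(\gate_v(x),\gate_v(y))\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Either $\gate_v(x)=x$, or $\gate_v(x)$ is adjacent to a vertex outside $Z_v$. In both cases $\|\gate_v(x)\|=v$. The inequality holds because $\gate_v(x)$ lies on a combinatorial geodesic from $o$ to $x$.

(2) Let $\mu$ be the median of $o$, $x$ and $y$. Then $D(x,y)\geq\|x\|+\|y\|-2\|\mu\|-E$, so $\|\mu\|\geq v+2$. Take pairwise $k$-well-separated hyperplanes $h_1,\dots,h_{v+2}$ separating $o$ from $\mu$, listed in order. The last two separate $Z_v$ from $\{x,y\}$. A hyperplane that separates $\gate_v(x)$ from $\gate_v(y)$ crosses $Z_v$ and separates $x$ from $y$, so it crosses both $h_{v+1}$ and $h_{v+2}$. The hyperplanes separating two vertices contain no facing triple, so there are at most $k$ such hyperplanes.
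\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubical}]
Take the colouring of type $(r,\Delta)$ from Lemma \ref{lem:examples}(2). Choose an integer $Q$ with $3/\sqrt Q\leq r$ and a power of two $\ell\geq k$, and put $N=3Q\ell^2$. For $u$ so large that both numbers are non-negative, set
\[
v=\lfloor u-2NE-E-2\rfloor,\qquad w=v-n(k+1)-1 .
\]
Let $A$ be a finite set of vertices with $\|x\|\geq u$. If $x$ and $y$ lie in a common ball of radius $N$ in $\Gamma_u(A)$, then $(x|y)\geq u-2NE$ by \eqref{eq:hyp}. So $d(\gate_v(x),\gate_v(y))\leq k$ by Lemma \ref{lem:gates}. Apply Lemma \ref{lem:smoothing} to $g=\gate_v$ with the constant scale $\ell$. We obtain a map $F'\colon A\to X$ that sends adjacent vertices to points at distance at most $r$ and satisfies $d(F'(x),\gate_v(x))\leq k$.

Put $F=\gate_w\circ F'$. We claim that $F$ takes values in the $(n-1)$-skeleton. Let $\sigma$ be a cube containing $F'(x)$. Its vertices are within combinatorial distance $n(k+1)$ of $\gate_v(x)$, so none of them lies in $Z_w$. The disjoint convex subcomplexes $\sigma$ and $Z_w$ are separated by a hyperplane $h$. The hyperplanes that cross both $\sigma$ and $Z_w$ cross $h$ and cross each other, so there are at most $n-1$ of them. Thus the cube $\gate_w(\sigma)$ has dimension at most $n-1$, as claimed.

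Give $x\in A$ the colour of $F(x)$. By the claim, this uses only $n$ colours. If $x$ and $y$ are joined by a monochromatic path, then $d(F(x),F(y))\leq\Delta$. Since $\gate_w\circ\gate_v=\gate_w$, we have $d(F(x),\gate_w(x))\leq k$, and likewise for $y$. Hence $D(\gate_w(x),\gate_w(y))\leq n(\Delta+2k)$. Lemma \ref{lem:gates}(1) and \eqref{eq:hyp} give
\[
(x|y)\geq w-n(\Delta+2k)-3E .
\]
The difference $u-w$ is bounded independently of $u$ and $A$, so Proposition \ref{prop:trees} applies with $q=n$.
\end{proof}

\section{A remark on topological dimension}\label{sec:remark}

Corollary \ref{cor:main} uses cocompactness, or the finiteness of shapes, to pass from topological dimension to dimension at one scale. The following example shows that some such uniformity is needed. It rests on the familiar obstruction given by graphs of large girth and large chromatic number. See \cite{Sta} for other finite-dimensional CAT(0) spaces of infinite asymptotic dimension.

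\begin{proof}[Proof of Proposition \ref{prop:example}]
For each $i\geq3$, choose a finite connected graph $\Theta_i$ with girth $\gamma_i\geq i$ and chromatic number at least $i$ \cite{Erd}. Give its edges length $2\pi/\gamma_i$, so that it is CAT(1). The hyperbolic cone over $\Theta_i$ is then CAT($-1$) \cite[II.3.14]{BH}. Attach its apex to the point $i$ of a ray. The resulting space $X$ is proper, two-dimensional and CAT($-1$). By Theorem \ref{thm:PSZ} it is quasi-isometric to its curtain model, so it suffices to show that $X$ has infinite asymptotic dimension.

Place the vertices of $\Theta_i$ in the $i$th cone at the radius $\rho$ with $\sinh\rho=\gamma_i/\pi$. If two vertices are $a$ edges apart, then their distance $d$ in $X$ satisfies
\[
\sinh\frac d2=\frac{\gamma_i}\pi\,\sin\Big(\min\Big\{\frac\pi2,\frac{\pi a}{\gamma_i}\Big\}\Big),\qquad\text{so}\qquad\frac{\min\{\gamma_i,2a\}}\pi\leq\sinh\frac d2\leq a .
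\]
In particular, adjacent vertices are at distance at most $2$.

If $X$ had finite asymptotic dimension, it would have a $q$-colouring of type $(2,\Delta)$ for some $q$ and $\Delta$. Put $a_0=\frac\pi2\sinh\frac\Delta2$ and take $i>\max\{2a_0+1,2q\}$. Every connected monochromatic subgraph of $\Theta_i$ lies in a combinatorial ball of radius $a_0$, and is therefore a tree. So $\Theta_i$ has chromatic number at most $2q$, which is a contradiction.
\end{proof}

In Theorem \ref{thm:cubical} we saved a tree because the balls of $Y_k$ are convex in $X$. We do not have this convexity for the curtain model, and we leave the following question open.

\begin{question}
Does the curtain model of every proper cocompact $n$-dimensional CAT(0) space embed quasi-isometrically in a product of $n$ trees?
\end{question}

\end{document}
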